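\documentclass[11pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gr}{\mathbb{G}}
\newcommand{\Ta}{\mathbb{T}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Focal quadrics and Severi varieties]
{A short proof of the focal characterization of Severi varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mezzetti and Tommasi characterized the Severi varieties, and the cones over
them, among the focal loci of varieties with degenerate Gauss image. We give an
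elementary proof of their theorem, based on one Hessian computation and one
action of the multiplicative group. An accessory inequality in the original
statement is false. We give a counterexample to it and prove all the other
assertions.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

By a classical theorem of Severi, the Veronese surface is the only smooth
non-degenerate surface in $\PP^5$ whose secant lines do not fill the space. More
generally, a \emph{Severi variety} is a smooth non-degenerate variety
$F\subset\PP^{3a+2}$ of dimension $2a$ whose secant variety $SF$ is a proper
subvariety. Zak \cite{Z86} showed that there are four of them, with
$a=1,2,4,8$. In each case the Gauss map of $SF$ has fibres of positive
dimension, and the foci on a general fibre form a smooth quadric contained in
$F$, counted $a$ times.

Mezzetti and Tommasi \cite[Theorem 3.3]{MT04} obtained a converse, extending a
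result of Piontkowski \cite{P}. Let $X$ have dimension $n$ and Gauss image of
dimension $r$. Suppose that its focal locus $F$ has codimension $r/2+1$ and that
the focal hypersurfaces are quadrics counted $r/2$ times. Their theorem bounds
the rank of these quadrics, and says that in the extremal case $F$ is a Severi
variety or a cone over one. The difficulty is that neither the singularities of
$F$ nor the dimension of its span are known in advance. In \cite{MT04} the
smoothness of $F$ is referred to the argument of \cite[Lemma 5]{Z86}, while the
span and the cones are treated by means of Zak's theorem that Severi varieties
are not extendable \cite{Z91}.

We prove the theorem (Theorem \ref{thm:main}) without either result. Apart from
the basic properties of the Gauss map, we use only Terracini's lemma, generic
smoothness and dimension counts. The Hessian of a tangent hyperplane section
shows that two focal quadrics through a general point of $F$ have no common
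tangent directions, except those coming from their vertices. The rank bound and
the cone structure follow by linear algebra. In the remaining case, the same fact
shows that $F$ is covered by the quadrics joining a fixed point $p$ to the points
of a fixed quadric. All of these are preserved by one diagonal group, with
weights $0,1,2$, which contracts the complement of a hyperplane to the smooth
point $p$. This gives both the span and the smoothness of $F$.

One clause of \cite[Theorem 3.3]{MT04} cannot be kept. Part (i) there asserts
that $n\geq 3r/2+1$ whenever $F$ is irreducible. This fails for the secant
variety of $v_2(\PP^m)$, $m\geq3$ (see Example \ref{ex}). Every other assertion
is proved below, and the rank bound is proved with no hypothesis on $n$.

Several ingredients have earlier sources. The count of Lemma \ref{lem:pairs} is
that of \cite{MT04}, and the role of quadrics meeting in one point goes back to
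\cite{Z86}. Our Hessian is a component of the second fundamental form, which
Landsberg \cite{L} and Russo \cite{R} applied to smooth varieties with degenerate
secants; Proposition \ref{prop:tangent} should be compared with
\cite[Theorem 2.3]{R}. The group action is of Euler type in the sense of Fu and
Hwang \cite{FH}, and on the four known varieties its weight spaces are the
familiar Peirce spaces of a Jordan algebra. Chaput \cite{C} also constructs
automorphisms of a Severi variety before classifying it, but he starts from
smoothness and from the cubic equation of $SF$. Here the automorphisms come first
and smoothness is deduced from them. Finally, Chiantini and Ciliberto
\cite[\S 8]{CC} prove a related smoothness theorem by tangential projections,
under a regularity assumption along the contact loci which is not among our
hypotheses.

In \S\ref{sec:quadrics} we study the focal quadrics through a general point of
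$F$. In \S\ref{sec:unique} we state and prove the theorem. The counterexample is
in \S\ref{sec:example}.

\subsection{Notations and conventions}

The ground field $\KK$ is algebraically closed of characteristic zero, and
$\PP^N=\PP(V)$. We write $\hat Y\subset V$ for the affine cone over
$Y\subset\PP^N$, $\Ta_yY$ for the embedded tangent space, and $\la\ \ra$ for the
projective span. A point and a vector representing it are denoted by the same
letter.

The \emph{vertex} of a reduced quadric $Q$ is its singular locus $R$, with
$\dim\emptyset=-1$. The \emph{rank} of $Q$ is $\dim Q-\dim R$, one less than the
rank of its matrix. This agrees with \cite{MT04}, where a smooth quadric of
dimension $r/2$ has rank $r/2+1$.

Terracini's lemma (see \cite{Z93}) states that, if $Y$ is irreducible, $p,q\in Y$
are general and $x\in\la p,q\ra$ is general, then
$\Ta_xSY=\la\Ta_pY,\Ta_qY\ra$.

\section{The focal quadrics and their tangent spaces}\label{sec:quadrics}

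Let $X\subset\PP^N$ be an irreducible variety of dimension $n$ whose Gauss image
has dimension $r$, with $2\leq r<n$. We replace $\PP^N$ by the span of $X$. Since
$X$ is not linear, $N>n$.

The closures of the general fibres of the Gauss map are linear spaces $\Lambda$
of dimension $n-r$ (see \cite{Z93}). They form an irreducible family $B$ of
dimension $r$, which we shrink to a dense open subset when convenient. Let
$\Ta_\Lambda$ be the tangent space to $X$ along $\Lambda$. It determines
$\Lambda$, so \emph{a smooth point of $X$ lies on at most one $\Lambda\in B$}.

View $T_\Lambda B$ as a subspace of $\Hom(\hat\Lambda,V/\hat\Lambda)$. The
\emph{focal hypersurface} $F_\Lambda\subset\Lambda$ is defined by the determinant
of the characteristic map
\begin{equation}\label{eq:char}
T_\Lambda B\longrightarrow\hat\Ta_\Lambda/\hat\Lambda,\qquad
\eta\longmapsto\eta(x),
\end{equation}
which is a form of degree $r$ in $x\in\hat\Lambda$. The \emph{focal locus} $F$ is
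the closure of the union of the $F_\Lambda$ (see also Remark \ref{rem:total}).

In this section we assume that $Q_\Lambda:=(F_\Lambda)_{red}$ is a quadric, and
that $F$ is irreducible of codimension $r/2+1$ in $X$. Setting $a=r/2$ and
$d=n-r-1$, we have
\[
\dim B=2a,\qquad \dim Q_\Lambda=d,\qquad \dim F=d+a.
\]

\begin{lem}\label{lem:pairs}
Let $\mathcal P$ be the set of triples $(\Lambda,p,q)$ such that $p,q$ are
distinct points of $Q_\Lambda$ and the line $\la p,q\ra$ meets the smooth locus
of $X$. Then $\mathcal P\to F\times F$ is birational, and $X=SF$. For general
$\Lambda$, we have $\Ta_yF\subset\Ta_\Lambda$ at every $y\in Q_\Lambda$ where $F$
is smooth.
\end{lem}

\begin{proof}
A smooth point of $X$ on $\la p,q\ra$ determines $\Lambda$, so the map is
injective. As $\mathcal P$ has pure dimension $2a+2d=2\dim F$, it is birational.
The corresponding lines $\la p,q\ra$ therefore sweep out a dense subset of $SF$.
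They also sweep out a dense subset of $X$, since a general line of $\Lambda$
meets $Q_\Lambda$ in two points. Hence $X=SF$. The last assertion holds for
general $y\in Q_\Lambda$ by Terracini's lemma, and extends by continuity.
\end{proof}

In particular $F$ spans $\PP^N$. For general $p,q\in F$ we write $\Lambda_{pq}$
for the fibre containing them, $Q_{pq}$ for its quadric and $R_{pq}$ for the
vertex of $Q_{pq}$. By the lemma, choosing two general points of $F$ is the same
as choosing a general $\Lambda$ and two general points of $Q_\Lambda$.

\begin{prop}\label{prop:tangent}
If $z,w,p$ are general points of $F$, then
\[
\Ta_zQ_{zw}\cap\Ta_zQ_{zp}\subset\la z,R_{zp}\ra .
\]
\end{prop}

\begin{proof}
Put $\Lambda=\Lambda_{zw}$. Since $F$ spans $\PP^N$ and $p$ is general, there is
a linear form $\xi$ vanishing on $\Ta_\Lambda$ but not at $p$. By Lemma
\ref{lem:pairs}, the function $\xi|_{\hat F}$ has zero differential at all points
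of $\hat Q_{zw}$ near $z$. Its Hessian at $z$ is thus a symmetric bilinear form
$h$ on $\hat\Ta_zF$ whose kernel contains $\hat\Ta_zQ_{zw}$.

Let $b$ be the symmetric bilinear form on $\hat\Lambda_{zp}$ defining $Q_{zp}$.
The restriction of $\xi$ to $\hat\Lambda_{zp}$ is non-zero, and it vanishes on
the hyperplane $z^\perp=\hat\Ta_zQ_{zp}\subset\hat\Ta_zF$. After rescaling $b$,
it equals $b(z,\cdot)$. Hence
\[
\xi(y)=b(z,y)=-\tfrac12\,b(y-z,y-z)\qquad\text{for all }y\in\hat Q_{zp},
\]
so that $h=-b$ on $z^\perp$. A vector of $z^\perp\cap\ker h$ therefore lies in
the kernel of $b|_{z^\perp}$, which is $\KK z+\hat R_{zp}$.
\end{proof}

\section{The bound on the rank and uniqueness of the Severi varieties}
\label{sec:unique}

\begin{thm}\label{thm:main}
Let $X$ be an $n$-dimensional variety whose Gauss image has dimension $r$, with
$2\leq r<n$. Suppose that the focal locus $F$ has codimension $r/2+1$ in $X$, and
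that a general focal hypersurface is a reduced quadric $Q_\Lambda$ counted $r/2$
times.
\begin{itemize}
\item[(i)] If $F$ is irreducible, then $X=SF$.
\item[(ii)] If $n=3r/2+1$ and a general $Q_\Lambda$ is smooth, then $F$ is a
Severi variety in its span.
\item[(iii)] The quadrics $Q_\Lambda$ have rank at most $r/2+1$. If a general one
has rank $r/2+1$, then $n\geq3r/2+1$ and $F$ is an $r$-dimensional Severi variety
or a cone over one.
\end{itemize}
\end{thm}

\begin{proof}
(i) is contained in Lemma \ref{lem:pairs}. If a general $Q_\Lambda$ is reducible,
it has rank $1<r/2+1$, and there is nothing to prove in (ii) or (iii). So we
assume that it is irreducible. Then $F$ is irreducible too, and
\S\ref{sec:quadrics} applies.

\smallskip
(ii) Here $\dim Q_\Lambda=a$, $\dim F=2a$ and $n=3a+1$. Fix a general pair
$(\Lambda,p)\in B\times F$; thus $F$ is smooth at $p$ and $p\notin\Ta_\Lambda$.
By Lemma \ref{lem:pairs} and Proposition \ref{prop:tangent}, there is a dense
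open subset $U\subset Q_\Lambda$ such that, for all $z\in U$:
\begin{itemize}
\item[-] $F$ is smooth at $z$ and $\Ta_zF\subset\Ta_\Lambda$;
\item[-] $(\Lambda_{pz},p,z)\in\mathcal P$, and $Q_{pz}$ is a smooth quadric not
containing $\la p,z\ra$;
\item[-] $\Ta_zQ_\Lambda\cap\Ta_zQ_{pz}=\{z\}$, so $z$ is an isolated point of
$Q_\Lambda\cap Q_{pz}$.
\end{itemize}

\smallskip
\emph{Step 1: the quadrics $Q_{pz}$, $z\in U$, cover a dense subset of $F$.}
The variety $\mathcal J=\{(z,y)\in U\times F\mid y\in Q_{pz}\}$ is irreducible of
dimension $2a$. Let $z\in U$. If $(z',z)\in\mathcal J$, then $\Lambda_{pz'}$
contains $\la p,z\ra$, so it equals $\Lambda_{pz}$ and
$z'\in Q_\Lambda\cap Q_{pz}$. Thus $(z,z)$ is isolated in its fibre under the
projection $\mathcal J\to F$. The image therefore has dimension $2a=\dim F$.

\smallskip
\emph{Step 2: the span of $F$.}
Let $E=\hat\Ta_pF\cap\hat\Ta_\Lambda$. Since $p\notin\Ta_\Lambda$, we have
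$\dim E\leq2a$. For $z\in U$, let $b$ be the bilinear form of $Q_{pz}$. As
$b(p,z)\neq0$,
\begin{equation}\label{eq:fibre}
\hat\Lambda_{pz}=\KK p\oplus E_z\oplus\KK z,\qquad\text{where }
E_z=\hat\Ta_pQ_{pz}\cap\hat\Ta_zQ_{pz}\subset E .
\end{equation}
By Step 1 these spaces generate $V$, so $V=\KK p+E+\hat\Lambda$. The dimensions
of the three summands add up to at most $1+2a+(a+2)=3a+3$, whereas
$\dim V\geq n+2=3a+3$. Consequently
\begin{equation}\label{eq:split}
N=3a+2,\qquad V=\KK p\oplus E\oplus\hat\Lambda,\qquad
\hat\Ta_\Lambda=E\oplus\hat\Lambda .
\end{equation}

\smallskip
\emph{Step 3: $F$ is smooth.}
For $t\in\KK^*$, let $g_t$ act on the three summands of $V$ by $1,t,t^2$
respectively. In terms of \eqref{eq:fibre}, a vector $\alpha p+e+\beta z$ lies on
$\hat Q_{pz}$ if and only if
\[
2\alpha\beta\,b(p,z)+b(e,e)=0 .
\]
The map $g_t$ preserves $\hat\Lambda_{pz}$ and multiplies this equation by $t^2$.
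So it preserves every $Q_{pz}$, and hence $F$, by Step 1. If $x\notin\Ta_\Lambda$,
then $\lim_{t\to0}g_t(x)=p$. Since $\Sing F$ is closed, is invariant, and does
not contain $p$, it follows that $\Sing F\subset\Ta_\Lambda$.

This holds for general $\Lambda$. A point $x\in\Sing F$ would therefore lie on
the general tangent space to $X$. By generic smoothness of the projection from
$x$, the variety $X$ would be a cone with vertex $x$, and $x$ would lie on every
member of $B$. But \eqref{eq:fibre} and \eqref{eq:split} give
$\Lambda\cap\Lambda_{pz}=\{z\}$ for every $z\in U$, and we can take $z\neq x$.

Thus $F$ is smooth of dimension $2a$, it spans $\PP^{3a+2}$, and $SF=X$ is a
hypersurface. So $F$ is a Severi variety.

\smallskip
(iii) Let $\rho$ be the rank of a general $Q_\Lambda$, which bounds the rank of
the others. Take general points $z,w,p,y\in F$. The spaces $\Ta_zQ_{zw}$ and
$\Ta_zQ_{zp}$ have dimension $d$ and lie in $\Ta_zF$, of dimension $d+a$.
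Proposition \ref{prop:tangent} gives
\[
d-a\ \leq\ \dim(\Ta_zQ_{zw}\cap\Ta_zQ_{zp})\ \leq\ \dim\la z,R_{zp}\ra
\ =\ d-\rho+1 ,
\]
that is, $\rho\leq a+1$.

Suppose that $\rho=a+1$. Then the intersection equals $\la z,R_{zp}\ra$, and by
symmetry it also equals $\la z,R_{zw}\ra$. Using this first at $z$ and then at
$p$, we get
\[
R_{zw}\subset\la z,R_{zp}\ra\subset\la z,p,R_{py}\ra,
\qquad\text{and likewise}\qquad R_{zw}\subset\la w,y,R_{py}\ra .
\]
The vectors $p,y,z,w$ are independent modulo $\hat R_{py}$. Indeed $p,y$ are
general on $Q_{py}$, while $z,w$ are general on the non-degenerate variety $F$
and $\Lambda_{py}$ has codimension greater than $2$ in $\PP^N$. It follows that
$R_{zw}\subset R_{py}$. Hence the general focal quadrics all have the same vertex
$R$, which may be empty.

So $X$ and $F$ are the cones with vertex $R$ over their sections $X'$ and $F'$ by
a complementary linear space. The Gauss fibres of $X$ are the joins of $R$ with
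those of $X'$, and the map \eqref{eq:char} depends only on $x$ modulo $\hat R$.
Therefore $X'$ has Gauss image of dimension $r$ and focal locus $F'$, and its
focal quadrics are smooth of dimension $a$. In particular $n\geq\dim X'=3a+1$,
and $F'$ is a Severi variety by (ii).
\end{proof}

\begin{rem}\label{rem:total}
Our $F$ is swept out by the foci of the general fibres, like the strict focal
locus of \cite{MT02}. The theorem also holds for the total focal locus
$F^{tot}\supset F$, to which special fibres may contribute. Indeed, the injection
$\mathcal P\to F\times F$ always gives $\dim F\geq n-r/2-1$. So if $F^{tot}$ has
codimension $r/2+1$, then so has $F$, and the two coincide when $F^{tot}$ is
irreducible. In (ii) and in the extremal case of (iii) they coincide without this
assumption. This is because $F^{tot}\subset\Sing X$ \cite{MT02}, and the secant
variety of a Severi variety is singular exactly along that variety \cite{Z86}.
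\end{rem}

\section{Examples with $n<3r/2+1$}\label{sec:example}

The following varieties appear in \cite[Example 3]{MT04}. We check directly that
they contradict the inequality in \cite[Theorem 3.3(i)]{MT04}.

\begin{example}\label{ex}\emph{Secant varieties of Veronese varieties.}
Let $W$ be a vector space of dimension $m+1\geq4$, and let $X\subset\PP(S^2W)$ be
the variety of tensors of rank at most $2$. A tensor $x$ of rank $2$ lies in
$S^2A$ for a unique $2$-dimensional subspace $A\subset W$, and
$\hat\Ta_xX=A\cdot W$. This space determines $A$, so the Gauss fibres are the
planes $\PP(S^2A)$, parametrized by $\Gr(1,m)$. Thus $r=2m-2$ and $n=2m$.

Regard $x\in S^2A$ as a map $A^*\to A$. Up to a constant, \eqref{eq:char} is
\[
x\otimes\mathrm{id}:\ A^*\otimes W/A\longrightarrow A\otimes W/A ,
\]
whose determinant is $(\det x)^{m-1}$. So the focal hypersurfaces are smooth
conics counted $m-1=r/2$ times, and $F=v_2(\PP^m)$ is irreducible of codimension
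$m=r/2+1$ in $X$. All the hypotheses hold, and yet
\[
n=2m<3m-2=3r/2+1 .
\]
\end{example}

\begin{rem}
The inequality is derived in \cite{MT04} from the claim that any two focal
quadrics meet. In Example \ref{ex} two general focal conics come from skew lines
of $\PP^m$, and are disjoint. For smooth focal quadrics it is the opposite
inequality that holds. Their rank is $n-r$, so Theorem \ref{thm:main}(iii) gives
$n\leq3r/2+1$, with equality only when $F$ is a Severi variety.
\end{rem}

\end{document}
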